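\documentclass{amsart}
\usepackage{amssymb,mathrsfs,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bk}{\Bbbk}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\bY}{\overline{Y}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\RHom}{R\mathcal{H}om}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ch}{ch}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
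\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Integral cohomology of hyperk\"ahler manifolds]{Integral cohomology of hyperk\"ahler manifolds:\\ O'Grady's examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the integral cohomology of a hyperk\"ahler manifold of O'Grady's six-dimensional type is torsion-free. In particular, its topological Brauer group vanishes. For O'Grady's ten-dimensional type we show that there is no torsion of odd order. Both manifolds are locally modelled on a generalized Springer resolution for $\mathrm{Sp}(4)$, and a criterion from modular Springer theory singles out $2$ as the only prime at which this resolution fails to split. In dimension six we treat that prime by counting, and then constructing, the non-induced classes in the cohomology of a double cover.
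\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Summary}

The known compact hyperk\"ahler manifolds form two infinite series of deformation types, coming from Hilbert schemes of K3 surfaces and from generalized Kummer varieties, together with two exceptional types $\mathrm{OG}10$ and $\mathrm{OG}6$ found by O'Grady~\cite{og10,og6}. A basic question about their topology is whether their integral cohomology is torsion-free; see~\cite[Question~1.1]{hv}.

Markman~\cite{markman07} answered it positively for type $\mathrm{K3}^{[n]}$ (see also~\cite{totaro}), and Kapfer--Menet~\cite{km} did so for generalized Kummer fourfolds. Hartlieb--Verni~\cite{hv} studied $H^3$ for higher-dimensional generalized Kummer varieties; as they point out, even the torsion of $H^3$ was unknown for the remaining types. Recently Fu--Huang--Li~\cite[Appendix~A]{fhl} excluded $\ell$-torsion in the known types for large primes $\ell$. This paper concerns the two exceptional types.

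\subsection{Formulation of the results}

Cohomology has integer coefficients unless others are indicated. Our main result settles the question in type $\mathrm{OG}6$.

\begin{thm}\label{thm:og6}
Let $X$ be a hyperk\"ahler manifold of type $\mathrm{OG}6$. Then $H^*(X,\Z)$ is torsion-free and vanishes in odd degrees.
\end{thm}

The Betti numbers were computed by Mongardi--Rapagnetta--Sacc\`a~\cite{mrs}. Thus the groups $H^0,H^2,\dots,H^{12}$ are free abelian of ranks $1,8,199,1504,199,8,1$.

In type $\mathrm{OG}10$ we obtain the answer at every prime but one.

\begin{thm}\label{thm:og10}
Let $X$ be a hyperk\"ahler manifold of type $\mathrm{OG}10$, and let $\ell$ be an odd prime. Then $H^{\odd}(X,\F_\ell)=0$. In particular, $H^*(X,\Z)$ has no $\ell$-torsion.
\end{thm}

We have not been able to decide whether there is $2$-torsion in type $\mathrm{OG}10$.

\subsection{Overview of the proofs}

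Both statements are invariant under deformation, so we may take $X$ to be O'Grady's resolution $\pi\colon X\to M$ of a moduli space of sheaves. Our arguments have two points of contact with the work of Achar--Henderson--Juteau--Riche~\cite{ahjr} on the modular generalized Springer correspondence.

The first is their Sylow criterion~\cite[\S4.1]{ahjr}. The Euler characteristic $|W/W_L|$ of a partial flag variety $G/P$ decides whether the skyscraper sheaf splits off the direct image of the constant sheaf on $T^*(G/P)$. The local models of $\pi$ are of this form, with indices $2$ and $4$. In Section~\ref{sec:odd} we deduce that, at odd primes, classes of odd degree are detected on the smooth locus of $M$. A transfer along a bundle of projective spaces, whose Euler characteristic is again a power of $2$, then gives Theorem~\ref{thm:og10}.

The second is their way of handling a bad prime~\cite[\S\S6.2--6.4]{ahjr}: one counts the objects that are not induced, and then looks for that many. Here there is only a resemblance, since our objects are summands of lattices rather than perverse sheaves. By~\cite{mrs}, the sixfold $X$ is birational to the quotient of a variety $\bY$ with torsion-free cohomology by an involution $\tau$. In Section~\ref{sec:cover} we reduce Theorem~\ref{thm:og6} to the claim that the sign representation of $\langle\tau\rangle$ is not a summand of $H^*(\bY)$. In Section~\ref{sec:count} we show that $H^{\leq4}(\bY)$ has exactly $291$ non-induced summands, all trivial. In Section~\ref{sec:completion} we find $291$ equivariant classes that are independent on the fixed locus. Poincar\'e duality then takes care of the middle degree, where we make no direct calculation.

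\begin{rmk}
The absence of odd torsion in type $\mathrm{OG}6$ follows at once from the construction in~\cite{mrs}, so the new content of Theorem~\ref{thm:og6} is at the prime $2$. Equivariant cohomology has been applied before to the integral cohomology of hyperk\"ahler manifolds and their quotients, notably in~\cite{bns,menet,km}.
\end{rmk}

\subsection{Further consequences}

Let $X$ be of type $\mathrm{OG}6$. By Theorem~\ref{thm:og6} the Atiyah--Hirzebruch spectral sequence degenerates, so the topological $K$-groups are $K^0(X)\cong\Z^{1920}$ and $K^1(X)=0$. The topological Brauer group $H^3(X)_{\mathrm{tors}}$ is zero. Hence, if $X$ is projective of Picard number $\rho$, its Brauer group is $(\Q/\Z)^{8-\rho}$. For the singular spaces $M$ in both dimensions, we determine the modular intersection cohomology at odd primes in Remark~\ref{rmk:ih}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
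\section{Induced sheaves and odd primes}\label{sec:odd}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{O'Grady's resolutions}\label{ss:resolutions}

We work over $\C$, with Gieseker semistable sheaves on a surface of Picard number one. Let $v_0$ be the Mukai vector $(1,0,-1)$, and let $N$ be the moduli space of sheaves with vector $v_0$. There are two cases.
\begin{itemize}
\item The surface is a K3 surface $S$ of degree $2$, so that $N=S^{[2]}$. Let $M$ be the moduli space of sheaves with vector $2v_0$. Its singular locus is $\Sigma=\Sym^2N$. Let $\Omega\cong N$ be the diagonal in $\Sigma$.
\item The surface is an abelian surface $A$, so that $N=A\times A^\vee$ parametrizes the sheaves $\cI_p\otimes\cL$. Let $M$ be the fibre over $0$ of the Albanese map of the moduli space with vector $2v_0$. Its singular locus $\Sigma=N/{\pm1}$ parametrizes the sheaves $J\oplus(-1)^*J$ with $J\in N$. Let $\Omega=N[2]\subset\Sigma$, a set of $256$ points.
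\end{itemize}
The variety $M$ is normal and irreducible, of dimension $d=10$ or $6$ respectively, and $U=M\smallsetminus\Sigma$ is the stable locus. The blow-up $\pi\colon X\to M$ of $\Sigma$ is a hyperk\"ahler manifold of type $\mathrm{OG}d$~\cite{og10,og6,ls}.

Let $(V,\langle\,,\rangle)$ be a symplectic vector space of dimension $4$. Let $\mathscr{O}\subset\mathfrak{sp}(V)$ be the nilpotent orbit with partition $[2,2]$, and let $Q$ be the Lagrangian Grassmannian of $V$, a quadric threefold. Lehn--Sorger~\cite{ls} determined the local analytic structure of $\pi$ (see also~\cite[\S2]{mrs}). Up to a smooth factor, it is the Springer resolution for $\mathrm{SL}(2)$ near a point of $\Sigma\smallsetminus\Omega$, and it is the moment map $T^*Q\to\overline{\mathscr{O}}$ near a point of $\Omega$.

\subsection{Splitting the direct image}

\begin{prop}\label{prop:split}
Let $\bk$ be a field of characteristic different from $2$. Then
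\begin{equation}\label{eqn:split}
R\pi_*\underline{\bk}_X[d]\cong\IC(M,\bk)\oplus\underline{\bk}_\Sigma[d-2]\oplus\underline{\bk}_\Omega[d-6],
\end{equation}
and the restriction map $H^{\odd}(X,\bk)\to H^{\odd}(U,\bk)$ is injective.
\end{prop}

\begin{proof}
The map $\pi$ is semismall with irreducible fibres, and all three strata are relevant. By~\cite[Section~3]{jmw}, the direct image is the sum of the $\IC$ sheaves of the strata as soon as the intersection form of each stratum is nondegenerate over $\bk$.

We compute these forms as in the proof of~\cite[Proposition~4.2]{ahjr}. Each is the self-intersection number of the zero section in some $T^*(G/P)$. This is $\pm|W/W_L|$, where $W$ and $W_L$ are the Weyl groups of $G$ and of a Levi factor $L$ of $P$. Our pairs $(G,L)$ are $(\mathrm{SL}(2),\mathrm{GL}(1))$ and $(\mathrm{Sp}(4),\mathrm{GL}(2))$, with indices $2$ and $4$. The $\IC$ sheaf of $\Sigma$ is constant, because $\Sigma$ is the quotient of a complex manifold by an involution. This proves~\eqref{eqn:split}.

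The fibres of $\pi$ over $\Sigma$ are $\PP^1$ and $Q$. So $R^2\pi_*\underline\bk$ has one-dimensional stalks on $\Sigma$, and equals $\underline\bk_\Sigma$ by~\eqref{eqn:split}. The other higher direct images are $R^4$ and $R^6$. They are local systems on $\Omega$, whose components are simply connected. Since $\Sigma$ and $\Omega$ have no odd cohomology over $\bk$, the Leray spectral sequence shows that $\pi^{-1}(\Sigma)$ has none either. Finally, the kernel of $H^i(X,\bk)\to H^i(U,\bk)$ is a quotient of $H_{2d-i}(\pi^{-1}(\Sigma),\bk)$.
\end{proof}

\begin{rmk}\label{rmk:ih}
Together with Theorems~\ref{thm:og6} and~\ref{thm:og10}, formula~\eqref{eqn:split} gives $\dim I\!H^i(M,\F_\ell)=\dim I\!H^i(M,\Q)$ for all $i$ and all odd $\ell$. In characteristic $2$ both intersection forms vanish, and~\eqref{eqn:split} fails.
\end{rmk}

\subsection{Tautological classes}\label{ss:taut}

Let $S$ be any projective K3 surface, and let $\Lambda=K^0(S)$ be its topological $K$-group. With the Mukai pairing $(x,y)=-\chi(x,y)$, this is an even unimodular lattice of rank $24$. Fix dual bases $(b_i)$ and $(b_i^*)$.

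A perfect complex $\cE$ on $S\times T$ has a class in $K^0(S\times T)=\Lambda\otimes K^0(T)$. Let $e(x)\in K^0(T)$ be its pairing with $x\in\Lambda$. A class in $H^*(T)$ is \emph{tautological} if it is an integral polynomial in the Chern classes of the $e(x)$. Such classes have even degree.

The next result is Markman's formula for the diagonal~\cite{markman02,markman07}, in the form we need. Stability may be that of Gieseker or that of Bridgeland with a fixed phase; for the latter see also~\cite{mz}.

\begin{lem}\label{lem:diagonal}
Let $T_1,T_2$ be smooth quasi-projective varieties carrying families $\cE_1,\cE_2$ of semistable objects of class $v$, where $m=(v,v)+2\geq4$. Assume that the members of $\cE_2$ are stable and that the map from $T_2$ to the moduli space is smooth. Let $\Gamma\subset T_1\times T_2$ be the locus where the two objects are isomorphic. Then $[\Gamma]=\sum_j\alpha_j\times\beta_j$ for some tautological classes $\alpha_j,\beta_j$.
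\end{lem}

\begin{proof}
The subvariety $\Gamma$ is closed and smooth of codimension $m$. The relative complex $\RHom(\cE_1,\cE_2)$ on $T_1\times T_2$ is represented by vector bundles $V_0\to V_1\to V_2$, and has rank $2-m$. Fibrewise, $\Hom$ and $\Ext^2$ vanish off $\Gamma$. Near $\Gamma$ both families are stable, and the cokernels of $V_1\to V_2$ and $V_1^\vee\to V_0^\vee$ are line bundles on $\Gamma$, as they are for a local universal family.

For such a complex with $m$ even, \cite[Lemma~4]{markman02} states that $[\Gamma]=c_m(-\RHom(\cE_1,\cE_2))$. In topological $K$-theory we have
\begin{equation}\label{eqn:rhom}
-\RHom(\cE_1,\cE_2)=\sum_ie_1(b_i)^\vee\boxtimes e_2(b_i^*).
\end{equation}
The Chern classes of a sum or tensor product are integral polynomials in those of the terms, so the lemma follows.
\end{proof}

If $T_1=T_2=Y$ is a projective fine moduli space of stable objects, then every $a\in H^*(Y)$ equals $\sum_j(\int_Ya\alpha_j)\beta_j$. So $H^*(Y)$ is torsion-free and consists of tautological classes, as in~\cite{markman07}.

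\subsection{Proof of Theorem~\ref{thm:og10}}

Let $n$ be a large power of $2$. A semistable sheaf $E$ on $S$ with vector $2v_0$ has $h^0(E(n))=2n^2=:\nu$, which is again a power of $2$.

Consider pairs $(E,s)$, where $s\in H^0(E(n))$ is nonzero and does not come from a proper subsheaf of $E$ with the same reduced Hilbert polynomial. These have a projective fine moduli space $T$ by~\cite{lepotier}; see also~\cite[\S12.1]{js}. Its part $T_U$ over $U$ is an \'etale locally trivial $\PP^{\nu-1}$-bundle.

Choose a smooth projective compactification $T_1$ of $T_U$ that maps both to $T$ and to $X$. Write $f\colon T_1\to X$ for the second map. Then $f^{-1}(U)=T_U$, and $T_1$ carries a family of semistable sheaves. Let $c$ be the Chern class $c_{\nu-1}$ of the virtual relative tangent bundle of $f$. Since $f_*c$ is the Euler characteristic $\nu$ of the general fibre, we have
\begin{equation}\label{eqn:transfer}
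f_*(c\cdot f^*t)=\nu t
\end{equation}
for all classes $t$, on $X$ or on $U$.

Let $t\in H^{\odd}(X,\F_\ell)$. We apply Lemma~\ref{lem:diagonal} to $T_1$ and $T_2=T_U$. The correspondence $\Gamma=T_U\times_UT_U$ sends $a\in H^*(T_1,\F_\ell)$ to $(f^*f_*a)|_{T_U}$, and by the lemma it kills all classes of odd degree. Taking $a=c\cdot f^*t$ gives $\nu f^*(t|_U)=0$. By~\eqref{eqn:transfer} on $U$, we get $\nu^2t|_U=0$. As $\ell$ is odd, Proposition~\ref{prop:split} shows that $t=0$. The assertion about torsion follows by universal coefficients. \qed

\begin{rmk}
Over $\Q$, the vanishing of the odd cohomology is due to de Cataldo--Rapagnetta--Sacc\`a~\cite{dcrs}. Our argument is closer to that of Floccari--Fu--Zhang~\cite{ffz}, who use Markman's formula on $U\times U$ to study the rational motive of $X$.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A double cover of the sixfold}\label{sec:cover}
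%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For the rest of the paper we are in the six-dimensional case of \S\ref{ss:resolutions}, and $S$ denotes the Kummer K3 surface of $A$.

\subsection{Lattices with an involution}

A free abelian group $H$ of finite rank with an involution is a direct sum of copies of three modules: the regular representation $\Z[\Z/2]$, the trivial representation $\Z_+$, and the sign representation $\Z_-$. The first is induced from the trivial subgroup. We call summands of the other two kinds \emph{cuspidal}.

The multiplicities of $\Z_+$ and $\Z_-$ are the dimensions over $\F_2$ of the Tate cohomology groups $\hH^0(H)$ and $\hH^1(H)$. Their difference is the trace of the involution.

\subsection{Equivariant $K$-theory}\label{ss:ktheory}

Let $\mu=\{\pm1\}$ act on $A$. By~\cite{bkr} (see Section~10 there for $K$-theory), we may identify $\Db(S)$ with $\Db_\mu(A)$, and $\Lambda=K^0(S)$ with $K^0_\mu(A)$. Let $g$ denote tensor product with the sign character of $\mu$.

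A class $x\in\Lambda$ has an underlying class $\Res x\in K^0(A)\cong H^{\mathrm{even}}(A)$. It also has a trace $t_a(x)\in\Z$ of $-1$ at each fixed point $a\in A[2]$. The Lefschetz formula gives
\begin{equation}\label{eqn:pairing}
(x,y)=\tfrac12(\Res x,\Res y)-\tfrac18\sum_{a\in A[2]}t_a(x)t_a(y).
\end{equation}
So $x$ is determined by $\Res x$ and its $16$ traces. The involution $g$ fixes $\Res x$ and negates the traces. Hence it has trace $8-16=-8$ on $\Lambda$.

Identify $A$ with $(\R/\Z)^4$, with coordinates $z_1,\dots,z_4$. Then $A[2]$ and $A^\vee[2]$ become $\F_2^4$, with standard basis $\mathbf{e}_1,\dots,\mathbf{e}_4$. The line bundle $\cL_\lambda$, for $\lambda\in A^\vee[2]$, has a linearization with traces $(-1)^{\lambda\cdot a}$. The skyscraper sheaf $\cO_p$, for $p\in A[2]$, has traces $4[a=p]$. Here a statement in square brackets stands for $1$ if it is true and $0$ otherwise.

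For $\xi=(p,\lambda)\in\Omega=\F_2^8$, let $s_\xi\in\Lambda$ be the class of $\cI_p\otimes\cL_\lambda$. Put
\[
w=s_\xi+gs_\xi,\qquad\Lambda_w=w^\perp,\qquad o=-\cO_0.
\]
The class $w$ does not depend on $\xi$, since $\Res w=2v_0$ and its traces vanish. From~\eqref{eqn:pairing} we obtain
\begin{equation}\label{eqn:numbers}
(w,w)=4,\quad(s_\xi,w)=2,\quad(s_\xi,s_\xi)=(o,o)=-2,\quad(o,go)=2,\quad(o,w)=1,
\end{equation}
and, for $x\in\Lambda_w$,
\begin{equation}\label{eqn:degree}
(x,s_{(p,\lambda)})=\tfrac12(-1)^{\lambda\cdot p}\,t_p(x)-\tfrac18\sum_a(-1)^{\lambda\cdot a}\,t_a(x).
\end{equation}

Table~\ref{tab:classes} lists the elements of $\Lambda_w$ that we shall use, with the values of~\eqref{eqn:degree}. Coordinates are read there as the integers $0$ and $1$, and $\{i',j'\}$ is the complement of $\{i,j\}$ in $\{1,2,3,4\}$. For $i<j$, the class $y_{ij}$ is the pullback under $(z_i,z_j)$ of the class of the origin in the elliptic curve $(\R/\Z)^2$.

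\begin{table}[ht]
\[
\begin{array}{|l||c|c|c|}
\hline
x&\Res x&t_a(x)&(x,s_{(p,\lambda)})\\
\hline\hline
x_0=\cO-g\cO&0&2&(-1)^{\lambda\cdot p}-4[\lambda=0]\\
\hline
x_i=\cO-\cL_{\mathbf{e}_i}&0&2a_i&(-1)^{\lambda\cdot p}p_i-2[\lambda=0]+2[\lambda=\mathbf{e}_i]\\
\hline
x_i'=\cO_{\mathbf{e}_i}-\cO_0&0&4[a=\mathbf{e}_i]-4[a=0]&\lambda_i+2(-1)^{\lambda\cdot p}([p=\mathbf{e}_i]-[p=0])\\
\hline
y_{ij}&dz_i\wedge dz_j&2[a_i=a_j=0]&(-1)^{\lambda\cdot p}[p_i=p_j=0]-[\lambda_{i'}=\lambda_{j'}=0]\\
\hline
\end{array}
\]
\caption{Some classes in $\Lambda_w$}\label{tab:classes}
\end{table}

The nine classes $x_0,x_i,x_i'$ are anti-invariant under $g$. Modulo $2$, their entries in the last column are $1,p_i,\lambda_i$, a basis of the affine functions on $\Omega$.

\begin{lem}\label{lem:lattice}
As a lattice with involution, $\Lambda_w\cong\Z[\Z/2]^7\oplus\Z_-^9$.
\end{lem}

\begin{proof}
The classes $\cO$, $y_{ij}$ and $\cO_0$ show that $\Res$ is surjective. Let $x\in\Lambda$ be invariant. Its traces vanish, so $(\Res x,\Res y)$ is even for all $y$, by~\eqref{eqn:pairing}. Since $K^0(A)$ is unimodular, we have $\Res x=2\Res y$ for some $y$, and then $x=y+gy$. Thus $\hH^0(\Lambda)=0$.

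As $\Lambda/\Lambda_w\cong\Z_+$, the group $\hH^0(\Lambda_w)$ injects into $\hH^0(\Lambda)$, so it vanishes too. It remains to note that $\Lambda_w$ has rank $23$ and trace $-9$.
\end{proof}

\subsection{The cover}

The following construction is that of Mongardi--Rapagnetta--Sacc\`a~\cite{mrs}. We also need the classes of the lines in the subvarieties $P_\xi$, so we derive it in terms of equivariant objects, in the spirit of~\cite{bo}.

\begin{prop}\label{prop:cover}
There is a projective hyperk\"ahler manifold $Y$ of type $\mathrm{K3}^{[3]}$ which is a fine moduli space of stable objects of class $w$ on $S$. It contains disjoint subvarieties $P_\xi\cong\PP^3$, for $\xi\in\Omega$, with the following properties.
\begin{enumerate}
\item The map $x\mapsto c_1(e(x))$ identifies $\Lambda_w$ isometrically with $H^2(Y)$. The degree $m_x(\xi)$ of $x$ on a line in $P_\xi$ is $\pm(x,s_\xi)$, with a sign depending only on $\xi$.
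\item The functor $g$ induces an involution $\tau$ of $Y^\circ=Y\smallsetminus\bigcup P_\xi$, which extends to the blow-up $\bY$ of $Y$ along $\bigcup P_\xi$. The exceptional divisor $I_\xi$ is the incidence variety $\{\langle v,v'\rangle=0\}\subset\PP(V)\times\PP(V)$, with normal bundle $\cO(-1,-1)$. It maps to $P_\xi$ by the first projection, and $\tau$ exchanges the two factors.
\item The fixed locus $F\subset\bY$ is the Kummer manifold $\Bl_\Omega(N)/{\pm1}$. It meets $I_\xi$ transversally along the diagonal $D_\xi\cong\PP^3$, which is the exceptional divisor of $F$ over $\xi$.
\item The quotient $\Bl_F(\bY)/\tau$ is the blow-up of $X$ along the $256$ quadrics $\pi^{-1}(\xi)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a generic stability condition $\sigma$ on $A$ near the large volume limit. Its semistable objects of classes $v_0$ and $2v_0$ are, up to shift, the Gieseker semistable sheaves~\cite[\S\S14--15]{bridgeland}. It induces a stability condition $\sigma'$ on $S$, for which an object is semistable exactly when its underlying object is~\cite{mms}. The points of $S$ correspond to equivariant sheaves of length $2$. These are $\sigma'$-semistable and all become stable after a suitable small perturbation, so $\sigma'$ lies in the distinguished component.

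Let $\sigma^+$ be close to $\sigma'$ and generic for $w$. Let $Y$ be the moduli space of $\sigma^+$-stable objects of class $w$. By~\cite{bm}, it is a projective hyperk\"ahler manifold of type $\mathrm{K3}^{[3]}$, with $H^2(Y)=\Lambda_w$ as stated. It is fine because $(o,w)=1$.

Forgetting the linearization maps $Y$ to the moduli space of sheaves on $A$ with vector $2v_0$. The image lies in one Albanese fibre, since $Y$ is simply connected. It contains $J\oplus(-1)^*J$ for $J\in N\smallsetminus\Omega$. So we obtain a morphism $\phi\colon Y\to M$, whose nonempty fibres are as follows.
\begin{itemize}
\item A stable sheaf that admits a linearization admits exactly two, and $g$ exchanges them.
\item If $J\in N\smallsetminus\Omega$, a symmetric sheaf with stable factors $J$ and $(-1)^*J$ contains both, and so is their direct sum. It has one linearization up to isomorphism.
\item If $J\in\Omega$, let $J_+$ and $J_-$ be its linearizations. An object of class $w$ lying over $J\oplus J$ has stable factors $J_+$ and $J_-$. Since $-1\in\mu$ acts on $\Ext^1(J,J)=T_JN$ by $-1$, we have $\dim\Ext^1(J_\pm,J_\mp)=4$. The $\sigma^+$-stable objects are the nonsplit extensions in one of the two directions. Call this fibre $P_\xi$.
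\end{itemize}
Thus $\phi$ is surjective of degree $2$, the set $Y^\circ$ is the $\sigma'$-stable locus, and $Y^\circ/\tau=M\smallsetminus\Omega$. The fixed points of $\tau$ map bijectively to $\Sigma\smallsetminus\Omega$.

The rest is local over $M$. Let $C\subset V\otimes V$ be the cone of tensors $v\otimes v'$ with $\langle v,v'\rangle=0$. Symmetrization identifies its quotient by the flip with $\overline{\mathscr{O}}\subset\Sym^2V=\mathfrak{sp}(V)$. The Stein factorization of $\phi$ is normal, is \'etale over $U$, and has one point above $\xi\in\Omega$. Since $\pi_1(\mathscr{O})=\Z/2$, it is isomorphic to $C\to\overline{\mathscr{O}}$ near that point.

The local class group of $C$ is $\Z$. So its only projective small resolutions are the two copies of $T^*\PP(V)$, and $Y$ is locally one of them. Therefore $P_\xi\cong\PP^3$, and $\bY$ is locally the total space of $\cO(-1,-1)$ on the incidence variety. The fixed locus of the flip is the part above the diagonal. This proves (2) and~(3).

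The universal extension on $P_\xi$ has class $s_\xi\otimes\cO(1)+gs_\xi$ or $gs_\xi\otimes\cO(1)+s_\xi$. As $(x,gs_\xi)=-(x,s_\xi)$ for $x\in\Lambda_w$, this proves~(1).

For (4), let $\mathcal{U}$ be the tautological bundle on $Q$. The blow-up of the incidence variety along its diagonal is $\PP(\mathcal{U})\times_Q\PP(\mathcal{U})$, whose quotient by the flip is $\PP(\Sym^2\mathcal{U})$. So near $\xi$, the quotient $\Bl_F(\bY)/\tau$ is the blow-up of the zero section in $\Sym^2\mathcal{U}=T^*Q$. Over $\Sigma\smallsetminus\Omega$, the claim reduces to $\Bl_0(\C^2)/{\pm1}=T^*\PP^1$.
\end{proof}

We shall use $m_x$ only modulo $2$ or in products $m_xm_{x'}$ when reading Table~\ref{tab:classes}, so the signs in~(1) do not matter. We write $h_1,h_2\in H^2(I_\xi)$ for the two hyperplane classes, and $\iota_\xi$ for the inclusion of $I_\xi$ in $\bY$.

\subsection{Statement of the vanishing theorem}

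The cohomology of $Y$, and hence that of $\bY$, is torsion-free and concentrated in even degrees. By a theorem of Spanier~\cite{spanier}, the same is true of the Kummer manifold $F$.

\begin{thm}\label{thm:vanishing}
For every $q$ we have $\hH^1(H^q(\bY))=0$. In other words, $\Z_-$ is not a direct summand of $H^*(\bY)$.
\end{thm}

The proof occupies Sections~\ref{sec:count} and~\ref{sec:completion}. We first deduce the main theorem. Write $H^*_\tau$ for equivariant cohomology, so that $H^*_\tau(\mathrm{pt})=\Z[u]/(2u)$ with $u$ in degree $2$.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:og6}}]
Put $Z=\Bl_F(\bY)$. The fixed locus of $\tau$ in $Z$ is the exceptional divisor $D$, a $\PP^1$-bundle over $F$. We have $H^q(Z)=H^q(\bY)\oplus H^{q-2}(F)$, and $\tau$ acts trivially on the second summand. So Theorem~\ref{thm:vanishing} and the Borel spectral sequence give $H^{\odd}_\tau(Z)=0$.

Since $H^*(Z/\tau,D)=H^*_\tau(Z,D)$, there is an exact sequence
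\[
H^{2i}_\tau(Z)\oplus H^{2i}(D)\to H^{2i}_\tau(D)\to H^{2i+1}(Z/\tau)\to H^{2i+1}_\tau(Z)\oplus H^{2i+1}(D)=0.
\]
Here $H^*_\tau(D)=H^*(D)[u]/(2u)$. Let $c$ be the first Chern class of the normal bundle of $D$. By the self-intersection formula, the image of $H^*_\tau(Z)$ contains all multiples of $u+c$. These multiples and $H^*(D)$ together span $H^*_\tau(D)$. Hence $H^{\odd}(Z/\tau)=0$.

By Proposition~\ref{prop:cover}(4), $H^*(X)$ is a direct summand of $H^*(Z/\tau)$. So $H^{\odd}(X)=0$. By Poincar\'e duality, the torsion subgroup of $H^{2i}(X)$ is dual to that of $H^{13-2i}(X)$, so it vanishes too.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting cuspidal summands}\label{sec:count}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove Theorem~\ref{thm:vanishing} below the middle degree, in the following precise form.

\begin{prop}\label{prop:count}
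For $q=0,2,4$ we have $\hH^1(H^q(\bY))=0$, and $\hH^0(H^q(\bY))$ has dimension $1$, $247$, $43$ respectively.
\end{prop}

The case $q=0$ is clear. The $P_\xi$ have codimension $3$, so $H^q(Y)=H^q(Y^\circ)$ for $q\leq4$, and $\tau$ acts on these groups. For $q=2,4$ we have equivariant Gysin sequences
\begin{equation}\label{eqn:gysin}
0\to\bigoplus_\xi H^{q-2}(I_\xi)\to H^q(\bY)\to H^q(Y)\to0.
\end{equation}

The class $e(x)\in K^0(Y)$ has rank $(x,w)$. Twist the universal object $\cE$ by a line bundle so that $c_1(e(o))=0$. Then for all $x\in\Lambda$ we have
\[
c_1(e(x))=\bar x:=x-(x,w)o\in\Lambda_w.
\]
Over $Y^\circ$, the families $\tau^*\cE$ and $g\cE$ have the same classifying map. So there is a line bundle $\cM$ on $Y^\circ$ with
\begin{equation}\label{eqn:twist}
\tau^*e(x)=e(gx)\otimes\cM\qquad\text{for all }x\in\Lambda.
\end{equation}
In particular, $\tau$ acts on $H^2(Y)=\Lambda_w$ as $g$. Taking $x=o$ shows that $\eta:=c_1(\cM)$ equals $o-go$.

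\subsection{Degree two}

Let $x\in\Lambda_w$ be anti-invariant, and regard it as a class on $\bY$. Then $x+\tau^*x$ is a combination of the divisors $I_\xi$. Its restriction to $I_\xi$ is $m_x(\xi)(h_1+h_2)$, so
\begin{equation}\label{eqn:tau-x}
\tau^*x=-x-\sum_\xi m_x(\xi)I_\xi.
\end{equation}
The connecting map $\hH^1(\Lambda_w)\to\F_2^\Omega$ of~\eqref{eqn:gysin} therefore sends $x$ to $m_x$ modulo $2$. Its source has dimension $9$ by Lemma~\ref{lem:lattice}, and its image contains the affine functions by Table~\ref{tab:classes}. So it is injective, and $\hH^1(H^2(\bY))=0$. The trace of $\tau$ on $H^2(\bY)$ is $256-9=247$. This proves the case $q=2$.

\subsection{A relation in degree four}

Let $B\subset H^4(Y)$ be the subgroup generated by products of classes of degree $2$. We use the known decomposition $H^4(Y,\Q)\cong\Sym^2H^2(Y,\Q)\oplus H^2(Y,\Q)$ under a subgroup of finite index of the monodromy group; see~\cite{hht}. It shows that $B\cong\Sym^2\Lambda_w$, that $H^4(Y)/B$ has rank $23$, and that the monodromy invariants have rank $1$.

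\begin{lem}\label{lem:relation}
We have $3c_2(e(w))=\bar w^2+\frac12\sum_i\overline{b_i}\,\overline{b_i^*}$, and this class lies in $B$.
\end{lem}

\begin{proof}
The right-hand side lies in $B$ because $\Lambda$ is even and unimodular. It suffices to prove the equality over $\Q$.

Write $\ch_k(e(x))=(x,E_k)$ with $E_k\in\Lambda\otimes H^{2k}(Y,\Q)$. Thus $(E_1,E_1)=\sum_i\overline{b_i}\,\overline{b_i^*}$. The tangent bundle of $Y$ has class $2-\RHom(\cE,\cE)$, so~\eqref{eqn:rhom} gives
\[
c_2(Y)=(E_1,E_1)-2(w,E_2).
\]
The class dual to the Beauville--Bogomolov form is $(E_1,E_1)-\frac14\bar w^2$. These two classes are monodromy invariant, hence proportional.

To find the ratio, restrict to $P_\xi$, with hyperplane class $h$. The total Chern class of $Y$ restricts to $(1-h^2)^4$, so the first class gives $-4h^2$. The second gives $\bigl((s_\xi,s_\xi)-\frac14(s_\xi,w)^2\bigr)h^2=-3h^2$. Therefore
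\[
3(E_1,E_1)-6(w,E_2)=4(E_1,E_1)-\bar w^2.
\]
Now substitute $2(w,E_2)=\bar w^2-2c_2(e(w))$.
\end{proof}

\subsection{Degree four}

The lattice $H^2(I_\xi)$ is induced. So by~\eqref{eqn:gysin}, $H^4(\bY)$ and $H^4(Y)$ have the same Tate cohomology. In computing it we may localize at $2$.

The map $\Lambda\to H^4(Y)/B$ given by $x\mapsto c_2(e(x))$ is additive by the Whitney formula, surjective by \S\ref{ss:taut}, and equivariant by~\eqref{eqn:twist}. Its kernel has rank $1$ and contains $3w$, by Lemma~\ref{lem:relation}. After localizing we thus have an exact sequence
\[
0\to B\to H^4(Y)\to\Lambda/\Z w\to0.
\]

Choose a basis of $\Lambda_w$ adapted to Lemma~\ref{lem:lattice}. The involution permutes the monomials of degree $2$ up to sign, and sends none of them to its negative. Hence $\hH^1(B)=0$, and
\begin{equation}\label{eqn:tate-B}
\hH^0(B)=\Sym^2\hH^1(\Lambda_w)\oplus\F_2^7
\end{equation}
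has dimension $45+7=52$. The trace on $H^4(Y)$ is therefore $52-9=43$. The next lemma shows that $\hH^1(H^4(Y))=0$, and so finishes the proof of Proposition~\ref{prop:count}.

\begin{lem}
The connecting map $\partial\colon\hH^1(\Lambda/\Z w)\to\hH^0(B)$ is injective.
\end{lem}

\begin{proof}
A class in the source has a representative $x\in\Lambda$ with $x+gx\in\{0,w\}$. By~\eqref{eqn:twist}, its image is represented by $\partial x=c_2(e(x))+c_2(e(gx)\otimes\cM)$. Recall that for a class $e$ of rank $r$,
\[
c_2(e\otimes\cM)=c_2(e)+(r-1)c_1(e)\eta+\tbinom r2\eta^2.
\]

Suppose first that $x+gx=0$. Then $x\in\Lambda_w$, so $e(x)$ has rank $0$, and we find $\partial x=x(x+\eta)$. If this vanishes in~\eqref{eqn:tate-B}, then $x$ equals $0$ or $\eta$ in $\hH^1(\Lambda_w)$. Since $\eta=o-go$, in both cases $x\in(1-g)\Lambda$. So $x$ represents zero.

Suppose now that $x+gx=w$. Then $e(x)$ and $e(gx)$ have rank $2$, and
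\begin{equation}\label{eqn:partial}
\partial x=c_2(e(w))-\bar x\cdot\overline{gx}+\overline{gx}\cdot\eta+\eta^2.
\end{equation}
Define a linear form $\beta$ on $B$ by $\beta(yz)=(y,o)(z,go)+(z,o)(y,go)$ for $y,z\in\Lambda_w$. It is $g$-invariant, so it takes even values on $(1+g)B$. It is thus enough to show that $\beta(\partial x)$ is odd.

By~\eqref{eqn:numbers} we have $(\eta,o)=-4$ and $(\eta,go)=4$, so $\beta$ is even on the last two terms of~\eqref{eqn:partial}. For any $y\in\Lambda$ we have
\[
(\bar y,o)=(y,o+2w),\qquad(\bar y,go)=(y,go-2w).
\]
The form $\beta$ is even on squares, and it takes the value $(o+2w,go-2w)=-14$ on $\frac12\sum_i\overline{b_i}\,\overline{b_i^*}$. So it is even on $c_2(e(w))$, by Lemma~\ref{lem:relation}. Finally,
\[
\beta(\bar x\cdot\overline{gx})\equiv(x,o)^2+(gx,o)^2\equiv(w,o)=1\pmod 2.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
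\section{Completion of the proof of Theorem~\ref{thm:vanishing}}\label{sec:completion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Restriction to the fixed locus}

The localization theorem gives an isomorphism
\begin{equation}\label{eqn:localization}
H^*_\tau(\bY)[u^{-1}]\xrightarrow{\ \sim\ }H^*_\tau(F)[u^{-1}]=H^*(F,\F_2)[u^{\pm1}].
\end{equation}
Let $R$ be the image of $H^4_\tau(\bY)$ in the right-hand side. We write its elements as $\gamma=\gamma_0u^2+\gamma_2u+\gamma_4$, with $\gamma_i\in H^i(F,\F_2)$. The following proposition matches the count $1+247+43$ of Section~\ref{sec:count}. We defer its proof to \S\S\ref{ss:classes}--\ref{ss:six}.

\begin{prop}\label{prop:construct}
We have $\dim_{\F_2}R\geq291$.
\end{prop}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:vanishing}}]
Inverting $u$ in the Borel spectral sequence gives a multiplicative spectral sequence
\[
E_2^{p,q}=\hH^p(H^q(\bY))\Longrightarrow H^*_\tau(\bY)[u^{-1}].
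\]
It is $2$-periodic in $p$, and its odd rows vanish. The subspace $R$ of the abutment lies in the step of the filtration formed by the rows $q\leq4$. Propositions~\ref{prop:construct} and~\ref{prop:count} give
\[
291\leq\sum_{q\leq4}\dim E_\infty^{4-q,q}\leq\sum_{q\leq4}\dim E_2^{4-q,q}=291.
\]
Moreover, the entries with $p$ odd and $q\leq4$ are zero. So no nonzero differential has its target in a row $q\leq4$.

Suppose that some $d_r$ is nonzero, with $r$ minimal, so that $E_r=E_2$. Choose $a$ in row $q$ with $d_ra\neq0$. Then $d_ra$ lies in a row $q'\geq6$, and so $q\geq8$. Poincar\'e duality for $\bY$ and Tate duality for lattices~\cite[VI.7]{brown} show that the product
\[
E_2^{p,q'}\times E_2^{-p,12-q'}\to E_2^{0,12}=\F_2
\]
is a perfect pairing. Choose $b$ in row $12-q'$ with $(d_ra)b\neq0$. The product $ab$ is zero, because it lies above row $12$. By the Leibniz rule, $a\,d_rb\neq0$. But $d_rb$ lies in row $12-q\leq4$, a contradiction.

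Hence the spectral sequence degenerates. By~\eqref{eqn:localization} its abutment vanishes in odd degrees, so $E_2^{1,q}=0$ for all $q$.
\end{proof}

\subsection{Two families of equivariant classes}\label{ss:classes}

For $z\in H^2(F,\F_2)$, let $r(z)\colon\Omega\to\F_2$ be the function whose value at $\xi$ is the degree of $z$ on a line in $D_\xi$. Let $\Pi_\xi\in H^4(F)$ be the class of a plane in $D_\xi$. The normal bundle of $D_\xi$ is $\cO(-2)$, so
\begin{equation}\label{eqn:D}
r(D_\xi)=0,\qquad D_\xi^2=-2\Pi_\xi.
\end{equation}

Let $\cL$ be a topological line bundle on $\bY$, with first Chern class $z$. The equivariant bundle $\cL\oplus\tau^*\cL$ splits on $F$ into $\cL$ and its twist by the sign character. So its second Chern class defines an element
\begin{equation}\label{eqn:norm}
\mathrm{N}(z)=z|_F\,u+(z|_F)^2\in R.
\end{equation}
These elements form the first family. The second comes from pairs of anti-invariant classes.

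\begin{lem}\label{lem:products}
Let $x,x'\in\Lambda_w$ be anti-invariant, and put $n_\xi=m_x(\xi)m_{x'}(\xi)$. The class $\frac12\sum_\xi n_\xi\Pi_\xi$ is integral. There is an element $\gamma=\gamma(x,x')\in R$ such that $\gamma_4$ is the reduction of this class, and $r(\gamma_2)$ is the function $\xi\mapsto n_\xi\bmod2$.
\end{lem}

\begin{proof}
By~\eqref{eqn:tau-x} we have $\tau^*(xx')=xx'+\sum_\xi n_\xi\,\iota_{\xi*}(h_1-h_2)$. So the class
\[
\alpha=xx'+\sum_\xi n_\xi\,\iota_{\xi*}(h_1)\in H^4(\bY)
\]
is invariant. The obstructions to lifting it to $H^4_\tau(\bY)$ lie in $\hH^3(H^2(\bY))$ and $\hH^5(H^0(\bY))$, which vanish by Proposition~\ref{prop:count}. Choose a lift $\tilde\alpha$, and let $\gamma$ be its image in $R$.

Restricting~\eqref{eqn:tau-x} to $F$ gives $2x|_F=-\sum m_x(\xi)D_\xi$, and similarly for $x'$. By~\eqref{eqn:D},
\[
\alpha|_F=\tfrac14\sum n_\xi D_\xi^2+\sum n_\xi\Pi_\xi=\tfrac12\sum n_\xi\Pi_\xi.
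\]
This proves the integrality and identifies $\gamma_4$.

On $I_\xi$, the class $\alpha$ restricts to $n_\xi\bigl(h_1^2-h_1(h_1+h_2)\bigr)=-n_\xi h_1h_2$. Since $H^2(I_\xi)$ is induced, the kernel of $H^4_\tau(I_\xi)\to H^4(I_\xi)$ is generated by $u^2$. So, up to a multiple of $u^2$, the restriction of $\tilde\alpha$ is $-n_\xi$ times the equivariant class $c_2(\cO(1,0)\oplus\cO(0,1))$. On $D_\xi$ the latter class becomes $hu+h^2$, where $h$ is the hyperplane class. This identifies $r(\gamma_2)$.
\end{proof}

Every function $\Omega\to\F_2$ is uniquely a sum of square-free monomials in the eight coordinates $p_i,\lambda_i$. Let $\mathcal{P}_k$ be the space of functions of degree at most $k$. Then $\dim\mathcal{P}_2=37$, and $\mathcal{P}_3$ is the orthogonal complement of $\mathcal{P}_4$ for the pairing $\sum_\xi f(\xi)f'(\xi)$.

\begin{lem}\label{lem:kummer}
\begin{enumerate}
\item The image of $r$ is $\mathcal{P}_2$, and its kernel is spanned by the $D_\xi$.
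\item The map $R\to H^0(F,\F_2)\oplus H^2(F,\F_2)$, $\gamma\mapsto(\gamma_0,\gamma_2)$, is surjective. Its target has dimension $285$.
\item If $\sum_\xi f(\xi)\Pi_\xi=0$ in $H^4(F,\F_2)$, then $f\in\mathcal{P}_3$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $H^2(F,\F_2)$ has dimension $\binom82+256=284$. The complement $F^\circ$ of the $D_\xi$ has fundamental group $\Z^8\rtimes\{\pm1\}$, so $H^1(F^\circ,\F_2)$ has dimension $9$. By the Gysin sequence, the $D_\xi$ span a subspace of dimension at least $247$. This subspace lies in the kernel of $r$.

On the other hand, Lemma~\ref{lem:products} and Table~\ref{tab:classes} show that the functions $r(\gamma(x,x')_2)$ include all products of two affine functions. These span $\mathcal{P}_2$. Since $247+37=284$, we obtain~(1). Part~(2) follows by considering the elements $u^2$, $\mathrm{N}(I_\xi)$ and $\gamma(x,x')$.

For (3), multiply the relation by $zz'$ with $z,z'\in H^2(F,\F_2)$, and integrate over $F$. This shows that $f$ is orthogonal to all products $r(z)r(z')$, which span $\mathcal{P}_4$.
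\end{proof}

\subsection{Proof of Proposition~\ref{prop:construct}}\label{ss:six}

By Lemma~\ref{lem:kummer}(2), it remains to find six independent elements of $R$ with $\gamma_0=\gamma_2=0$. We detect them by the linear map
\[
\psi\colon R\to H^4(F,\F_2),\qquad\psi(\gamma)=\gamma_4+\gamma_2^2.
\]
It vanishes on $u^2$, and on every $\mathrm{N}(z)$ by~\eqref{eqn:norm}.

\begin{lem}\label{lem:psi}
Let $x,x'$ be two distinct classes among $x_1,\dots,x_4,x_1',\dots,x_4'$, and let $n_\xi=m_x(\xi)m_{x'}(\xi)$. Then $\psi(\gamma(x,x'))=\sum_\xi\lfloor n_\xi/2\rfloor\,\Pi_\xi$.
\end{lem}

\begin{proof}
Modulo $2$, the functions $m_x$ and $m_{x'}$ are two of the coordinates on $\Omega$. Let $\Theta\subset\Omega$ be the set where both equal $1$; it is the set where $n_\xi$ is odd.

Project $N\cong(\R/\Z)^8$ onto the two corresponding factors, viewed as an elliptic curve, and pull back the line bundle of the point $(\frac12,\frac12)$. We obtain a $\mu$-equivariant topological line bundle on $N$, whose first Chern class $\zeta$ has square zero. The group $\mu$ acts nontrivially on its fibre at $\xi$ exactly when $\xi\in\Theta$.

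Let $\widetilde D_\xi$ be the exceptional divisors of $\Bl_\Omega(N)$. After twisting our bundle by $-\sum_{\xi\in\Theta}\widetilde D_\xi$, the group $\mu$ acts trivially on all fibres over fixed points. So the twisted bundle descends to $F$. Its first Chern class $z\in H^2(F)$ pulls back to $\zeta-\sum_{\xi\in\Theta}\widetilde D_\xi$, while $\Pi_\xi$ pulls back to $-2\widetilde D_\xi^2$. Hence $r(z)$ is the indicator function of $\Theta$, and
\[
z^2=-\tfrac12\sum_{\xi\in\Theta}\Pi_\xi.
\]

Put $\gamma=\gamma(x,x')$. By Lemma~\ref{lem:kummer}(1), $\gamma_2$ differs from $z$ by a combination of the $D_\xi$. So $\gamma_2^2=z^2$ modulo $2$, by~\eqref{eqn:D}. Thus $\psi(\gamma)$ is the reduction of $\frac12\sum_\xi(n_\xi-[\xi\in\Theta])\,\Pi_\xi$, as claimed.
\end{proof}

Fix $i<j$, with complementary indices $i',j'$. By Table~\ref{tab:classes}, the reduction of $m_{y_{ij}}$ modulo $2$ is $p_ip_j+\lambda_{i'}\lambda_{j'}$ plus an affine function. By Lemma~\ref{lem:kummer}(1), we can therefore choose $\epsilon\in\F_2$ and $z\in H^2(\bY)$ so that the element
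\[
\kappa_{ij}=\gamma(x_i,x_j)+\gamma(x'_{i'},x'_{j'})+\mathrm{N}(z)+\epsilon u^2\in R
\]
has zero components in $H^0$ and $H^2$. Indeed, we take $z$ to be $y_{ij}$ plus a suitable combination of the classes $x_0,x_k,x_k'$ and the divisors $I_\xi$.

To compute $\psi(\kappa_{ij})$, we read Table~\ref{tab:classes} modulo $4$:
\[
(x_i,s_\xi)\equiv p_i+2\Bigl(p_i\,(\lambda\cdot p)+\prod_{k\neq i}(1+\lambda_k)\Bigr),\qquad
(x_i',s_\xi)\equiv\lambda_i+2\prod_{k\neq i}(1+p_k).
\]
In the product $(x_i,s_\xi)(x_j,s_\xi)$ the two terms involving $\lambda\cdot p$ cancel modulo $4$. So Lemma~\ref{lem:psi} gives $\psi(\kappa_{ij})=\sum_\xi f_{ij}(\xi)\Pi_\xi$, where
\[
f_{ij}=p_j\prod_{k\neq i}(1+\lambda_k)+p_i\prod_{k\neq j}(1+\lambda_k)+\lambda_{j'}\prod_{k\neq i'}(1+p_k)+\lambda_{i'}\prod_{k\neq j'}(1+p_k).
\]
Modulo $\mathcal{P}_3$, this is
\[
\lambda_{i'}\lambda_{j'}(p_i\lambda_i+p_j\lambda_j)+p_ip_j(p_{i'}\lambda_{i'}+p_{j'}\lambda_{j'}).
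\]
The monomial $p_i\lambda_i\lambda_{i'}\lambda_{j'}$ occurs in $f_{ij}$ and in none of the other five functions. So the $f_{ij}$ are independent modulo $\mathcal{P}_3$. By Lemma~\ref{lem:kummer}(3), the six elements $\kappa_{ij}$ are independent. Hence $\dim R\geq285+6=291$. \qed

\medskip
With this, Theorems~\ref{thm:vanishing} and~\ref{thm:og6} are proved.

\begin{rmk}
The total Betti number of $F$ is $896$, so $H^6(\bY)$ has $896-2\cdot291=314$ cuspidal summands. The resulting structure of $H^*(\bY)$ is shown in Table~\ref{tab:summands}; the higher degrees follow by duality. The last row is computed from Proposition~\ref{prop:cover}(4). It agrees with the Betti numbers found in~\cite{mrs}, which were not used in the proof.
\end{rmk}

\begin{table}[ht]
\[
\begin{array}{|l||c|c|c|c|}
\hline
q&0&2&4&6\\
\hline\hline
\text{copies of }\Z[\Z/2]\text{ in }H^q(\bY)&0&16&384&1376\\
\hline
\text{copies of }\Z_+\text{ in }H^q(\bY)&1&247&43&314\\
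\hline\hline
\text{rank of }H^q(X)&1&8&199&1504\\
\hline
\end{array}
\]
\caption{Induced and cuspidal summands}\label{tab:summands}
\end{table}

\end{document}
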